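# Myopic Bounds for the Optimal Policy of POMDPs: Necessary and Sufficient Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper replaces the sufficient conditions of Krishnamurthy and Pareek (2015) for myopic policy bounds in partially observed Markov decision processes (POMDPs) by exact ones. A one-step correction gives policy bounds for every POMDP with linear costs, with no ordering of the actions. The uncorrected bound holds for all monotone concave costs if and only if the correction vanishes. For linear costs, the exact condition is a linear program when there are at most three states. With four or more states, no finite system of polynomial inequalities describes it, although it has a closed form when the bounds must hold for every common sensor. A single best cost transformation is found for any number of actions. A counterexample shows that Lehmann precision is not sufficient with three states.

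## 1. Introduction

POMDPs model sensor scheduling, maintenance and other sequential decisions made from noisy data. Solving them is PSPACE-hard (Papadimitriou and Tsitsiklis 1987), so it is useful to know when one-step rules bracket the optimal action.

Lovejoy (1987) and Rieder (1991) gave conditions for a one-sided myopic bound. Krishnamurthy and Pareek (2015), hereafter KP, weakened those conditions and obtained bounds on both sides by transforming the costs. They require a larger action to produce, for each observation, a larger posterior in the monotone likelihood ratio (MLR) order. Lauri et al. (2016) treated belief-dependent costs under the same ordering. A second line of work uses concavity of the value function and Blackwell dominance of sensors (White and Harrington 1980, Rieder 1991). Krishnamurthy (2018) combined this with copositive dominance of transition matrices, and stated that Lehmann precision can replace Blackwell dominance for any number of states. Krishnamurthy (2020) proved a two-state version. All of these conditions are only sufficient.

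This paper determines what is needed.

1. Theorem 1 gives policy bounds without KP's structural assumptions. It also gives a necessary and sufficient condition for KP's bounds over concave costs. Theorem 2 shows that Blackwell garbling and MLR shifts account for this condition completely.
2. Theorem 3 treats linear costs, allowing the problem to vary with time. With three states the MLR order can be replaced by the weaker reversed hazard rate order, and the exact condition is a linear program (LP). With four or more states the MLR order cannot be weakened, and the exact condition is not semialgebraic.
3. Theorem 4 tests copositive dominance exactly, in closed form.
4. Theorem 5 finds one cost transformation that is best at every belief. KP assumed that such a transformation exists for two actions and left the case of more actions open.

Four numerical examples follow. The first disproves the general Lehmann precision statement.

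## 2. The Partially Observed Markov Decision Process

The states are $1,\dots,X$ and the actions are $1,\dots,A$. The observation set $\mathbb Y$ is finite or a subset of $\mathbb R$; in the second case sums over $y$ are integrals. Action $a$ has transition matrix $P_a=[p^a_{ij}]$ and observation kernel $B_a=[b^a_{iy}]$. Let $\Pi$ be the simplex of beliefs, with vertices $e_i$, and write $|x|=\mathbf 1'x$. With $B^a_y=\operatorname{diag}(b^a_{1y},\dots,b^a_{Xy})$, the filter is

$$T(\pi,y,a)=\frac{B^a_yP_a'\pi}{\sigma(\pi,y,a)},\qquad \sigma(\pi,y,a)=|B^a_yP_a'\pi|. \tag{1}$$

Let $[p]$ be the point mass at the belief $p$. The law of the posterior is $\tau_a=\sum_y\sigma(\pi,y,a)[T(\pi,y,a)]$. It depends on $\pi$ and has mean $P_a'\pi$. We write $\langle\phi,\tau\rangle$ for the integral of $\phi$ against $\tau$.

The cost $C(\pi,a)$ is bounded and concave in $\pi$. It is *linear* if $C(\pi,a)=c_a'\pi$, which is the setting of KP's theorem. For a discount factor $\rho\in[0,1)$, Bellman's equation is

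$$V(\pi)=\min_aQ(\pi,a),\qquad Q(\pi,a)=C(\pi,a)+\rho\langle V,\tau_a\rangle. \tag{2}$$

The function $V$ is concave, and the optimal policy is $\mu^*(\pi)=\arg\min_aQ(\pi,a)$.

Throughout, $\arg\min$ selects the smallest minimizer and "increasing" means nondecreasing. For nonnegative vectors, the MLR order $p\le_r q$ means $p_iq_j\ge p_jq_i$ for all $i<j$. On $\Pi$ it implies first order stochastic dominance $p\le_s q$. A kernel is TP2 if all its $2\times2$ minors are nonnegative.

## 3. Myopic Bounds and Their Converse

### 3.1. Assumptions

Following KP, for $w\in\mathbb R^X$ define the transformed cost

$$C_w(\pi,a)=C(\pi,a)+\pi'(I-\rho P_a)w. \tag{3}$$

This transformation adds $w'\pi$ to $V$ and $Q$, so it leaves $\mu^*$ unchanged. KP's first three assumptions, in non-strict form, are:

**(A1)** For some $g$, every $C_g(\cdot,a)$ is MLR increasing.

**(A2)** For some $f$, every $C_f(\cdot,a)$ is MLR decreasing.

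**(A3)** Every $P_a$ and $B_a$ is TP2.

Call $(f,g)$ *admissible* if $V+g'\pi$ is MLR increasing and $V+f'\pi$ is MLR decreasing. The vector $g-f$ is then increasing.

For an increasing vector $d$, let $\Phi_d$ be the set of concave MLR increasing functions $\phi$ on $\Pi$ such that $\phi-d'\pi$ is MLR decreasing. By analogy with Le Cam (1964), define the *deficiency*

$$\delta_d(\tau,\nu)=\sup_{\phi\in\Phi_d}\langle\phi,\tau-\nu\rangle\in[0,\,d_X-d_1]. \tag{4}$$

For $d^0=(1,\dots,X)'$ we drop the subscript. The new conditions are:

**(U)** $\delta(\tau_a,\tau_{a+1})=0$ for all $\pi$ and all $a<A$.

**(L)** Condition (U) holds when the states and the actions are both numbered in reverse.

#### Discussion

Under (A3), the map $\pi\mapsto\langle\phi,\tau_a\rangle$ is MLR increasing whenever $\phi$ is. Indeed, if $\pi\le_r\tilde\pi$, the observations can be coupled so that $y\le\tilde y$, and then $T(\pi,y,a)\le_rT(\tilde\pi,\tilde y,a)$. This is the induction step of Lovejoy (1987, Proposition 1), and it applies equally to decreasing $\phi$. So the vectors in (A1)–(A2) are admissible under (A3).

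For linear costs, an admissible pair exists with no assumptions. The function $V$ is an infimum of functions $\alpha'\pi$ whose coefficients lie in an interval of length $\Lambda=(\max_{i,a}c_a(i)-\min_{i,a}c_a(i))/(1-\rho)$. Hence $g=\Lambda d^0$ and $f=-g$ are admissible.

KP's remaining assumptions, (A4) and (A5), enter their proof only through their Lemma 3, which asserts

**(K)** $T(\pi,y,a)\le_rT(\pi,y,a+1)$ for all $y$, and $\sigma(\pi,\cdot,a)\le_s\sigma(\pi,\cdot,a+1)$.

With (A3), condition (K) makes $\langle\phi,\tau_a\rangle$ increasing in $a$ for every MLR increasing $\phi$. It therefore implies both (U) and (L).

The Blackwell conditions are also special cases. Suppose (A3) holds and $P_a'\pi\le_rP_{a+1}'\pi$. By Jensen's inequality, (U) holds if each $B_{a+1}$ is a garbling of $B_a$, that is, $B_a$ times a stochastic matrix. Likewise (L) holds if each $B_a$ is a garbling of $B_{a+1}$. The two-state theorem of Krishnamurthy (2020) rests on convex ordering of the posteriors, which implies (L).

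### 3.2. Construction of the Bounds

KP's myopic policies are $\overline\mu(\pi)=\arg\min_aC_g(\pi,a)$ and $\underline\mu(\pi)=\arg\min_aC_f(\pi,a)$. All theorems are proved in the Appendix.

**Theorem 1.**

(a) *Let $(f,g)$ be admissible and let $d=g-f$. For all $\pi,a,b$,*

$$Q(\pi,b)-Q(\pi,a)\ \ge\ C_g(\pi,b)-C_g(\pi,a)-\rho\,\delta_d(\tau_a,\tau_b). \tag{5}$$

*Discard $b$ if the right side is positive for some $a$, or zero for some $a<b$. Then $\mu^*(\pi)$ is not discarded, so it lies between the smallest and the largest remaining actions.*

(b) *For admissible $(f,g)$, (U) implies $\mu^*\le\overline\mu$, and (L) implies $\mu^*\ge\underline\mu$.*

(c) *Conversely, fix kernels that satisfy (A3) and violate (U). There are a discount factor and concave costs satisfying (A1)–(A2) for which $\mu^*(\pi)>\overline\mu(\pi)$ at some $\pi$. The same holds for (L) and the lower bound.*

Part (b) contains KP's Theorem 1. Part (a) is an action elimination test in the sense of MacQueen (1967). It uses one step of the filter and does not involve $V$.

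### 3.3. Computing the Deficiency

Consider three kinds of *moves* on laws of beliefs:

- *pooling*, $[\lambda p+(1-\lambda)q]-\lambda[p]-(1-\lambda)[q]$ with $\lambda\in[0,1]$, at price $0$;
- *raising*, $[q]-[p]$ with $p\le_rq$, at price $0$;
- *lowering*, $[p]-[q]$ with $p\le_rq$, at price $d'(q-p)$.

**Theorem 2.** *If $\tau$ and $\nu$ have finite support, then $\delta_d(\tau,\nu)$ is the infimum of the total price over all ways of writing $\nu-\tau$ as a finite nonnegative combination of moves.*

Pooling is Blackwell's mechanism and raising is Lovejoy's. Condition (U) thus says that these two, used repeatedly, turn $\tau_a$ into $\tau_{a+1}$ with arbitrarily little lowering. The duality is in the style of Blackwell (1953) and Strassen (1965). See Yang and Yang (2026) for a general theory of such orders.

Any upper bound on $\delta_d$ can be used in (5). Let $\tau=\sum_ys_y[p^y]$ and $\nu=\sum_zt_z[q^z]$. Shifting, pooling and then raising gives the following bound, an LP in vectors $u_{yz},v_{yz}\ge0$:

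$$\begin{aligned}\min\ &\sum_{y,z}d'(|v_{yz}|\,p^y-v_{yz})\\ \text{s.t. }\ &v_{yz}\le_rp^y\le_ru_{yz},\qquad \sum_z|u_{yz}+v_{yz}|=s_y,\\ &\sum_y(u_{yz}+v_{yz})\le_rq^z,\qquad \sum_y|u_{yz}+v_{yz}|=t_z.\end{aligned} \tag{6}$$

The choice $u_{yz}=0$, $v_{yz}=s_yt_ze_1$ is always feasible.

## 4. Exact Conditions for Linear Costs

In this section $\mathbb Y$ is finite. Linear costs form a smaller class than concave costs, so a condition weaker than (U) may suffice.

Consider finite horizon POMDPs on the same $X$ states in which each period has its own finite action set, all kernels are finite TP2 matrices, and all costs are linear and increasing. Let $\mathcal L$ be the pointwise closure of the set of their optimal cost functions. Write

$$\tau\preceq\nu\quad\text{if}\quad\langle\phi,\tau\rangle\le\langle\phi,\nu\rangle\ \text{ for all }\phi\in\mathcal L.$$

This is the exact condition for comparing two actions from their own kernels, whatever monotone TP2 problem follows them.

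- It is sufficient. Under (A1) and (A3), value iteration gives $V+g'\pi\in\mathcal L$. So if $\tau_a\preceq\tau_{a+1}$ for all $a$, then $\mu^*(\pi)\le\overline\mu(\pi)$, as in Theorem 1(b).
- It is necessary. If $\tau_a\not\preceq\tau_{a+1}$, offer these two actions in the first period at constant costs $0$ and a small $\varepsilon>0$, and continue with a problem that violates the inequality. The myopic action is $a$, but the optimal action is $a+1$.

The condition for the lower bound is the mirror image, obtained by reversing states and actions. Let $R_k$ be the linear map that moves all mass on states below $k$ to state $k$, so that $R_1=I$.

**Theorem 3.** *Let $p=P_a'\pi$ and $q=P_b'\pi$.*

(a) *If $X\le3$, then $\tau_a\preceq\tau_b$ if and only if there are $\lambda_{yzk}\ge0$ with*

$$\sum_{z,k}\lambda_{yzk}=1\ \text{ for all }y,\qquad B^b_zq=\sum_{y,k}\lambda_{yzk}R_kB^a_yp\ \text{ for all }z. \tag{7}$$

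(b) *If $p=q$, then $\tau_a\preceq\tau_b$ if and only if $B_b$ is a garbling of $B_a$ on the support of $p$.*

(c) *If $X\ne3$, then $\tau_a\preceq\tau_b$ holds for every TP2 choice of $B_a=B_b$ if and only if $p\le_rq$. If $X=3$, it holds for every such choice if and only if*

$$p_3\le q_3\quad\text{and}\quad p_1q_2\ge p_2q_1. \tag{8}$$

*For every $X$, this property and its mirror image hold together if and only if $p\le_rq$.*

(d) *If $X\ge4$, the set of TP2 data $(P_1,B_1,P_2,B_2)$ with two observations for which $\tau_1\preceq\tau_2$ at all $\pi$ is not semialgebraic. That is, no finite Boolean combination of polynomial inequalities describes it. The same is true of (U) when $X\ge3$.*

Condition (8) is the reversed hazard rate order.

By part (c), two-sided bounds that do not depend on the sensor require $P_a'\pi\le_rP_{a+1}'\pi$ for all $\pi$. This is a copositivity condition. Since copositivity is hard to verify in general, KP imposed an entrywise substitute. The matrices that arise here can be tested exactly.

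**Theorem 4.** *For $i<j$ let $\gamma_{mn}=p^a_{mi}p^b_{nj}-p^a_{mj}p^b_{ni}$. Then $P_a'\pi\le_rP_b'\pi$ for all $\pi$ if and only if, for all $i<j$ and all $m,n$,*

$$\gamma_{mm}\ge0,\qquad\gamma_{mn}+\gamma_{nm}\ge-2\sqrt{\gamma_{mm}\gamma_{nn}}. \tag{9}$$

*The same test applies to $P_aB^a_y$ and $P_bB^b_y$.*

KP's assumption (A4) has $0$ on the right side of the second inequality.

## 5. Optimizing the Bounds for Any Number of Actions

Let the costs be linear. Let $S_g$ and $S_f$ be the sets of vectors satisfying (A1) and (A2). Write $\Delta w=(w_{i+1}-w_i)_{i<X}$.

**Theorem 5.** *Assume (A1)–(A3). There are $g^*\in S_g$ and $f^*\in S_f$ such that $\Delta g^*\le\Delta g$ for all $g\in S_g$ and $\Delta f^*\ge\Delta f$ for all $f\in S_f$. This pair maximizes the right side of (5) over $S_f\times S_g$ for all $\pi,a,b$ at once. Under (U), $g^*$ gives the pointwise smallest $\overline\mu$. Under (L), $f^*$ gives the pointwise largest $\underline\mu$.*

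Thus $g^*$ is found from one LP, which minimizes $g_X-g_1$ over $S_g$, and $f^*$ is found in the same way. Under KP's assumptions, the existence hypothesis in their Theorem 2 and their belief-by-belief optimization for $A>2$ are both unnecessary.

## 6. Numerical Examples

*Example 1. Lehmann Precision Is Not Sufficient.* Theorem 3.2(1) of Krishnamurthy (2018) concerns a common TP2 transition matrix and TP2 sensors. It states that $\mu^*$ is at least the myopic action if the sensors increase in Lehmann precision and satisfy a boundary condition.

Take $X=3$ and two observations. Let every row of the transition matrix be $p=(\frac14,\frac12,\frac14)$. Let the probabilities of the high observation be $(\frac12,\frac12,1)$ for action 1 and $(0,\frac12,1)$ for action 2. The Lehmann and boundary conditions, A6 and A7 of that paper, hold by inspection. In fact sensor 2 Blackwell dominates sensor 1 on every pair of states. Let

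$$c_1=(0,1,0)',\qquad c_2=(1,0,1)'-\varepsilon\mathbf 1,\qquad0<\varepsilon<\rho/8.$$

The laws $\tau_a$ do not depend on $\pi$, so $Q(\pi,2)-Q(\pi,1)=1-2\pi_2+D$ for a constant $D$. Under action 2 the posterior probability of state 2 is always $\frac12$. Under action 1 it is $\frac23$ with probability $\frac38$ and $\frac25$ otherwise. Hence (2) gives

$$D=-\varepsilon+\rho\left[\min(0,D)-\tfrac38\min(0,D-\tfrac13)-\tfrac58\min(0,D+\tfrac15)\right].$$

The right side is a contraction in $D$, with fixed point $D=(\rho-8\varepsilon)/(8+3\rho)>0$. At $\pi=p$ the myopic action is 2, but the unique optimal action is 1. So the statement fails for every $\rho\in(0,1)$. Theorem 3(b) gives the correct condition.

*Example 2. Two-Sided Bounds for Sensor Selection.* Let $X=2$ and $\rho=\frac12$, and let the state switch with probability $\frac14$ under both actions. Action 1 observes nothing and has $c_1=(0,2)'$. Action 2 reveals the state and has $c_2=(1,1)'$.

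Condition (K) fails for either numbering of the actions. Blackwell dominance shows only that action 2 is optimal for $\pi_2>\frac12$. Here $\Delta g^*=0$ and $\Delta f^*=-\frac83$. Put $x=\frac14+\frac12\pi_2$. Lowering mass $1-x$ to $e_1$ and raising the rest to $e_2$ gives $\delta_d(\tau_1,\tau_2)\le\frac83x(1-x)$. By (5), action 1 is optimal for $\pi_2\le\frac72-\sqrt{10}\approx0.338$. The policy is now determined on 83.8% of $\Pi$, compared with 50%.

*Example 3. Three States without Copositive Dominance.* Let $P_1$ be TP2. Let action 2 apply $P_1$ and then move state 1 to state 2 with probability $t>0$. Then $q=(1-t)p+tR_2p$ satisfies (8), but $q\not\ge_rp$ whenever $p_1p_3>0$. The upper bound still holds for every common TP2 sensor and all linear costs satisfying (A1).

*Example 4. The Exact Copositivity Test.* Let

$$P_1=\begin{pmatrix}1&0&0\\ 1/2&1/2&0\\ 1/2&1/2&0\end{pmatrix},\qquad P_2=\begin{pmatrix}3/4&1/4&0\\ 0&1/8&7/8\\ 0&1/8&7/8\end{pmatrix}.$$

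For columns $(1,2)$ we have $\gamma_{11}=\frac14$, $\gamma_{22}=\frac1{16}$ and $\gamma_{12}+\gamma_{21}=-\frac18$. For the other column pairs every $\gamma_{mn}$ is nonnegative. So (9) holds, and both bounds apply for every common TP2 sensor. KP's (A4) fails for every such sensor with positive entries.

#### Discussion

Two limitations remain. First, the converse for concave costs stays within the given stationary model, whereas the converses for linear costs allow later periods to offer other TP2 actions. A particular stationary model with linear costs may therefore obey the bounds even when the conditions fail. Second, for $X\ge4$ and general action-dependent kernels, we have not determined whether $\preceq$ is strictly weaker than (U). Theorem 3(d) shows that neither condition has a finite polynomial description.

## Appendix

Extend functions on $\Pi$ to $\mathbb R^X_+$ by $\phi(x)=|x|\,\phi(x/|x|)$. Concave functions become superadditive, and $\langle\phi,\tau_a\rangle=\sum_y\phi(B^a_yP_a'\pi)$.

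*Proof of Theorem 1.* (a) Admissibility and concavity give $\overline V=V+g'\pi\in\Phi_d$. Also

$$Q(\pi,a)+g'\pi=C_g(\pi,a)+\rho\langle\overline V,\tau_a\rangle.$$

Subtracting these identities for $b$ and $a$ gives (5). A discarded action is either not optimal or not the smallest optimal action.

(b) Choose $M>0$ such that $Md^0-d$ is increasing. Then $\overline V/M\in\Phi$, so (U) makes $\langle\overline V,\tau_a\rangle$ increasing in $a$. Hence $Q(\pi,b)\ge Q(\pi,\overline\mu(\pi))$ for $b>\overline\mu(\pi)$. Similarly, (L) makes $\langle V+f'\pi,\tau_a\rangle$ decreasing in $a$. Hence $Q(\pi,b)>Q(\pi,\underline\mu(\pi))$ for $b<\underline\mu(\pi)$.

(c) Choose $\pi$, $a$ and $\phi\in\Phi$ with $\eta=\langle\phi,\tau_a-\tau_{a+1}\rangle>0$. After adding a constant, $0\le\phi\le X-1$. Give action $a$ the cost $\phi$, action $a+1$ the cost $\phi+\rho\eta/2$, and all other actions the cost $\phi+1$.

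Then (A1) holds with $g=0$, and $\overline\mu\equiv a$. If $2\rho(X-1)\le1$, each vector $d^0-2\rho P_bd^0$ is increasing, so (A2) holds with $f=-2d^0$.

Put $\xi=\rho X/(1-\rho)$. The costs are nonnegative and action $a$ can be used forever, so $\phi\le V\le\phi+\xi$. For small $\rho>0$,

$$Q(\pi,a+1)-Q(\pi,a)\le\rho(\xi-\eta/2)<0,\qquad Q(\pi,a)\le\phi(\pi)+\xi<\phi(\pi)+1.$$

Thus $a+1$ is the unique optimal action at $\pi$. Reversing states and actions gives the statement for (L). ∎

*Proof of Theorem 2.* A function $\phi$ lies in $\Phi_d$ exactly when $-\langle\phi,m\rangle$ is at most the price of $m$ for every move $m$. So $\delta_d$ is at most the infimum.

For a finitely supported signed measure $m$ of total mass zero, let $N(m)$ be the infimum of the prices of its representations. It is finite, because any mass can be lowered to $e_1$ and then raised to any belief. It is also nonnegative and sublinear. By the Hahn–Banach theorem there is a linear functional $\ell\le N$ with $\ell(\nu-\tau)=N(\nu-\tau)$.

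Set $\phi(p)=\ell([e_1]-[p])$. Then $\ell(m)=-\langle\phi,m\rangle$ for all $m$. Hence $\phi\in\Phi_d$ and $\langle\phi,\tau-\nu\rangle=N(\nu-\tau)$. ∎

Theorem 3 needs two lemmas and the following properties of $\mathcal L$. Its members are concave and MLR increasing. It is closed under positive scaling and under adding a new first period:

$$\phi\ \mapsto\ \min_i\Big\{c_i'\pi+\sum_y\phi(B^i_yP_i'\pi)\Big\}, \tag{10}$$

where $i$ ranges over finitely many actions with increasing costs and TP2 kernels. In particular, $\min(\phi,c'\pi)\in\mathcal L$ for increasing $c$. To see this, let one action do nothing, and let the other cost $c-\phi(e_X)\mathbf 1$ and jump to state $X$.

**Lemma 6.** *Let $X=3$ and $\phi\in\mathcal L$. Then $\phi\le\phi\circ R_k$ for all $k$, and (8) implies $\phi(p)\le\phi(q)$.*

*Proof.* Suppose (8) holds. If $q\ne e_3$, then $(q_1,q_2)/(1-q_3)$ lies between $(p_1,p_2)/(1-p_3)$ and $(0,1)$, and $q_3\ge p_3$. So in all cases $q$ is a convex combination of $p$, $R_2p$ and $R_3p=e_3$. By concavity, the second assertion follows from the first.

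The case $k=3$ of the first assertion follows from MLR monotonicity. For $k=2$ it suffices to treat finite horizon problems, whose optimal costs are piecewise linear. We use induction on the horizon. The inequality holds for increasing linear functions and is preserved by sums and minima. It remains to check the observation and the transition in (10).

*Observation.* Let $W(\pi)=\sum_y\phi(B_y\pi)$ and $\psi(s,t)=\phi(0,s,t)$. Put

$$s_y=b_{2y}(\pi_1+\pi_2),\qquad\tilde s_y=b_{1y}\pi_1+b_{2y}\pi_2,\qquad t_y=b_{3y}\pi_3.$$

By the induction hypothesis, $W(\pi)\le\sum_y\psi(\tilde s_y,t_y)$. Also $W(R_2\pi)=\sum_y\psi(s_y,t_y)$.

The function $\psi$ is a linear function plus a nonnegative combination of functions $\min(s,\lambda t)$ with $\lambda>0$. The linear part contributes equally to the two sums. By TP2 there is an upper set $J$ of observations with $s_y\le\lambda t_y$ on $J$ and $s_y\ge\lambda t_y$ off $J$. Row 1 of $B$ is stochastically smaller than row 2, so

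$$\sum_y\min(\tilde s_y,\lambda t_y)\le\sum_{y\in J}\tilde s_y+\sum_{y\notin J}\lambda t_y\le\sum_{y\in J}s_y+\sum_{y\notin J}\lambda t_y=\sum_y\min(s_y,\lambda t_y).$$

Hence $W\le W\circ R_2$. By the first paragraph, $W$ is monotone for the order (8).

*Transition.* It now suffices to check (8) for $p=P'\pi$ and $q=P'R_2\pi$. The inequality $p_3\le q_3$ holds because the rows of $P$ increase stochastically. With $D_{il}=P_{i1}P_{l2}-P_{i2}P_{l1}$,

$$p_1q_2-p_2q_1=\pi_1\big[(\pi_1+\pi_2)D_{12}+\pi_3(D_{13}-D_{23})\big].$$

By TP2, $D_{12}\ge0$ and the numbers $m_i=P_{i1}+P_{i2}$ decrease in $i$. If $m_3=0$, then $D_{13}=D_{23}=0$. Otherwise $\theta_i=P_{i2}/m_i$ increases in $i$, and $D_{i3}=m_im_3(\theta_3-\theta_i)$ gives $D_{13}\ge D_{23}$. ∎

**Lemma 7.** *If $X\ge4$ and $p\not\le_rq$, some piecewise linear $\phi\in\mathcal L$ has $\phi(q)<\phi(p)$.*

*Proof.* The ratio $q_l/p_l\in[0,\infty]$ is not increasing on the set $\{l:p_l+q_l>0\}$. So two consecutive elements $i<j$ of this set satisfy $q_ip_j>q_jp_i$. Put $\bar p=(\sum_{l<i}p_l,\,p_i,\,p_j)$, and define $\bar q$ in the same way.

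Let $s_\theta(x)=x_3-\theta(x_2+x_3)$. Choose $\theta>0$ with $s_\theta(\bar q)<0<s_\theta(\bar p)$. Choose $n$ so that $h=\theta/n$ satisfies $2h\le s_\theta(\bar p)$. Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^n\ge\frac12$.

Define piecewise linear functions on $\mathbb R^3_+$ by $F_0(x)=x_3$, $G_k(x)=F_k(x)-h|x|$ and

$$F_{k+1}(x)=\varepsilon^{-1}\min\{0,\,G_k(x_1,(1-\varepsilon)x_2,(1-\varepsilon)x_3)\}+G_k(0,x_2,x_3). \tag{11}$$

We regard them as functions of $\pi$ through $x=(\pi_1,\pi_2,\sum_{l\ge3}\pi_l)$. We claim that for $k\le n$:

1. $F_k\le s_{kh}$;
2. $F_k(x_1,\bar p_2,\bar p_3)=s_{kh}(\bar p)$ for $0\le x_1\le2(1-\varepsilon)^k$;
3. $F_k\in\mathcal L$.

All three hold for $k=0$. Assume them for some $k<n$.

Claim 1 for $k+1$ follows from $F_{k+1}(x)\le G_k(0,x_2,x_3)\le s_{(k+1)h}(x)$.

For claim 2, let $x_1\le2(1-\varepsilon)^{k+1}$. By homogeneity,

$$G_k(x_1,(1-\varepsilon)\bar p_2,(1-\varepsilon)\bar p_3)=(1-\varepsilon)s_{(k+1)h}(\bar p)-hx_1\ge(1-\varepsilon)\big(s_\theta(\bar p)-2h\big)\ge0.$$

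So the first term of (11) vanishes, and the second equals $s_{(k+1)h}(\bar p)$.

For claim 3 we use state 4 to mark one of the observations. For $\eta\in(0,1)$, take the continuation $\min\{G_k,\ \eta^{-2}\sum_{l\ge4}\pi_l\}\in\mathcal L$. Precede it by a period with the following kernels. The transition fixes states 1 and 2, and sends every other state to 3 with probability $1-\eta$ and to 4 with probability $\eta$. The observation is binary, and is high with probabilities $(0,\varepsilon,\varepsilon,1,\dots,1)$. Both kernels are TP2. The resulting member of $\mathcal L$ is

$$\min\{G_k(x_1,(1-\varepsilon)x_2,(1-\varepsilon)(1-\eta)x_3),\,0\}+\min\{G_k(0,\varepsilon x_2,(\varepsilon-\varepsilon\eta+\eta)x_3),\,x_3/\eta\}.$$

As $\eta\to0$ this converges pointwise to $\varepsilon F_{k+1}$. When $x_3=0$, the convergence uses $G_k(0,x_2,0)\le0$, which follows from claim 1. This completes the induction.

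We now have $F_n(\bar q)<0<F_n(\bar p)$. MLR monotonicity also gives $F_n(0,0,1)>0$.

Finally, first reveal whether the state exceeds $j$. Then send the states below $i$ to 1, the states $i,\dots,j-1$ to 2, and the rest to 3. Continue with $\min(0,F_n)$. These steps are TP2, and they give

$$\phi(\pi)=\min\Big\{0,\ F_n\Big(\sum_{l<i}\pi_l,\ \sum_{i\le l<j}\pi_l,\ \pi_j\Big)\Big\}\in\mathcal L.$$

This function satisfies $\phi(q)<0=\phi(p)$. ∎

*Proof of Theorem 3(a).* Every $\phi\in\mathcal L$ satisfies $\phi\le\phi\circ R_k$. This is Lemma 6 for $X=3$ and MLR monotonicity for $X=2$. If (7) holds, superadditivity gives

$$\sum_y\phi(B^a_yp)\le\sum_{y,z,k}\lambda_{yzk}\,\phi(R_kB^a_yp)\le\sum_z\phi(B^b_zq).$$

If (7) is infeasible, separate $(B^b_zq)_z$ from the polytope of attainable right sides. This gives vectors $\alpha^z$ with

$$\sum_z(\alpha^z)'B^b_zq<\sum_y\min_{z,k}(\alpha^z)'R_kB^a_yp.$$

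Hence $\phi(\pi)=\min_{z,k}(\alpha^z)'R_k\pi$ satisfies $\langle\phi,\tau_b\rangle<\langle\phi,\tau_a\rangle$. We must show that $\phi\in\mathcal L$.

For $X=2$, each function $\min_k\alpha'R_k\pi$ is linear and increasing, so $\phi$ is a one-period optimal cost.

For $X=3$, the function $\min_k\alpha'R_k\pi$ is the minimum of the linear functions with coefficients $\alpha$, $(\alpha_2,\alpha_2,\alpha_3)$ and $\alpha_3\mathbf 1$. It is linear and increasing unless $\alpha_1<\alpha_3<\alpha_2$. In that case it equals

$$\alpha_3+\min\{0,-\kappa\pi_1+\beta\pi_2\},\qquad\kappa=\alpha_3-\alpha_1,\quad\beta=\alpha_2-\alpha_3.$$

Let $M>0$ exceed all the numbers $\kappa$ and $\beta$ that occur. Apply (10) to the continuation $M\min\{0,-\pi_1+\pi_2+\pi_3\}$, with one action for each $z$.

- In the linear case, the action has that linear cost and jumps to state 3.
- Otherwise it costs $\alpha_3\mathbf 1$. It keeps state 1 with probability $(\kappa+\beta)/(M+\beta)$ and otherwise moves it to state 2, and it fixes states 2 and 3. Its binary observation is low with probabilities $(1,\beta/M,0)$. The low observation contributes $\min\{0,-\kappa\pi_1+\beta\pi_2\}$ and the high one contributes $0$.

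The resulting function is $\phi$. ∎

*Proof of Theorem 3(b).* Sufficiency is Jensen's inequality. Conversely, any minimum of finitely many linear functions belongs to $\mathcal L$ after a large multiple of $(d^0)'\pi$ is added. The added term has the same mean under $\tau_a$ and $\tau_b$. So $\tau_a\preceq\tau_b$ says that, with prior $p$, sensor $a$ has no larger Bayes risk than sensor $b$ in every finite decision problem. By the theorem of Blackwell (1953), this is equivalent to the stated garbling. ∎

*Proof of Theorem 3(c).* If $\phi\in\mathcal L$ and $B$ is TP2, then $\sum_y\phi(B_y\,\cdot)\in\mathcal L$. Sufficiency therefore follows from MLR monotonicity, or from Lemma 6 when $X=3$.

For necessity, take $B$ uninformative. For $X=2$ use a linear $\phi$, and for $X\ge4$ use Lemma 7. For $X=3$, (7) makes $q$ a convex combination of the beliefs $R_kp$, which implies (8).

The mirror image of (8) is $q_1\le p_1$ and $p_2q_3\ge p_3q_2$. These inequalities and (8) together are equivalent to $p\le_rq$. ∎

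*Proof of Theorem 3(d).* For $r,N\in(0,1)$ and $h\in[0,\frac12]$, define the following beliefs, padded with zeros:

$$u=\big(r,\tfrac{1-r}2,\tfrac{1-r}2\big),\qquad v=\tfrac2{1+r}\big(r,\tfrac{1-r}2,0\big),\qquad q_h=\big(0,\tfrac12+h,\tfrac12-h\big).$$

Let every row of $P_1$ be $Nv+(1-N)u$. Let $B_1$ give the low observation with probability $2N/(2N+(1-N)(1+r))$ in states 1 and 2, and never in other states. Let every row of $P_2$ be $q_h$, and let $B_2$ be uninformative. These data are TP2 and rational in $(r,N,h)$. For every $\pi$,

$$\tau_1=N[v]+(1-N)[u],\qquad\tau_2=[q_h].$$

Let $H(r,N)$ be the supremum of those $h$ for which $\tau_1\preceq\tau_2$. The value $h=0$ qualifies, since $v\le_ru\le_rq_0$. We establish two properties of $H$.

First, $H(r,N)\to0$ as $N\to0$. For $h>0$ we have $u\not\le_rq_h$, so Lemma 7 gives $\phi\in\mathcal L$ with $\phi(q_h)<\phi(u)$. For small $N$, it follows that $\langle\phi,\tau_1\rangle>\phi(q_h)\ge\phi(q_{\tilde h})$ for all $\tilde h\ge h$.

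Second,

$$H(r,2^{-k})\ge\tfrac12(2-r)^{-k}\qquad(k\ge1). \tag{12}$$

To see this, let $\phi$ be concave and MLR increasing. Then $\phi(v)\le\phi(e_2)=\phi(q_{1/2})$. Pooling and then conditioning on states 2 and 3 gives

$$\tfrac12\phi(q_h)+\tfrac12\phi(u)\le\phi\big(\tfrac12(q_h+u)\big)\le\phi(q_{h/(2-r)}).$$

Applying this inequality $k$ times proves (12).

Now suppose the set in (d) is semialgebraic. By the Tarski–Seidenberg theorem, so is the function $H$. Its graph therefore lies in the zero set of a nonzero polynomial $Z(r,N,H)$, of degree $m$ say (Bochnak et al. 1998, Chapter 2).

Choose $r$ near 1 so that $(2-r)^m<2$ and $Z(r,\cdot,\cdot)\not\equiv0$. Divide $Z(r,\cdot,\cdot)$ by a power of $N$ so that $Z(r,0,\cdot)\not\equiv0$. Since $H\to0$, there are constants $\kappa_1,\kappa_2>0$ such that, for small $N$,

$$\kappa_1H^m\le|Z(r,0,H)|=|Z(r,0,H)-Z(r,N,H)|\le\kappa_2N.$$

With $N=2^{-k}$ and $k\to\infty$, this contradicts (12).

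The same proof applies to (U). The function in Lemma 7 is piecewise linear, concave and MLR increasing, so a positive multiple of it lies in $\Phi$. For $X=3$, use its restriction from four states to the first three. ∎

*Proof of Theorem 4.* Let $u,v$ be columns $i,j$ of $P_a$, and let $s,t$ be columns $i,j$ of $P_b$. We use only that these vectors are nonnegative, which also covers the last assertion. The required inequality is

$$\Gamma(\pi)=(u'\pi)(t'\pi)-(v'\pi)(s'\pi)=\sum_{m,n}\gamma_{mn}\pi_m\pi_n\ge0.$$

Condition (9) says exactly that $\Gamma\ge0$ on every edge of $\Pi$, so it is necessary.

Conversely, suppose $\Gamma(\pi^0)<0$. Put $\alpha=u'\pi^0$ and $\beta=v'\pi^0>0$. The linear function $\ell(\pi)=\alpha\,t'\pi-\beta\,s'\pi$ is negative at $\pi^0$. It is therefore negative at some vertex $\pi^1$ of the polytope $\{\pi\in\Pi:\beta u'\pi=\alpha v'\pi\}$. This vertex lies on an edge of $\Pi$, and $\Gamma(\pi^1)=(v'\pi^1/\beta)\,\ell(\pi^1)$.

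If $v'\pi^1>0$, then $\Gamma(\pi^1)<0$ and (9) fails. Otherwise $u$ and $v$ vanish on the support of $\pi^1$. Some $n$ in that support has $\ell(e_n)=\sum_m\pi^0_m\gamma_{mn}<0$. Then $\gamma_{mn}<0$ for some $m$, while $\gamma_{nm}=\gamma_{nn}=0$. Again (9) fails. ∎

*Proof of Theorem 5.* We use a least element argument of the kind studied by Cottle and Veinott (1972). Summation by parts gives $\Delta(P_aw)=M_a\Delta w$, where

$$M_a(i,l)=\sum_{j>l}(p^a_{i+1,j}-p^a_{ij}).$$

By (A3), $M_a\ge0$. Its column sums telescope and are at most 1. A vector $g$ lies in $S_g$ exactly when

$$\Delta g\ge\rho M_a\Delta g-\Delta c_a\quad\text{for all }a. \tag{13}$$

Since $(I-\rho M_1)^{-1}\ge0$, these vectors $\Delta g$ are bounded below. Since $M_a\ge0$, their componentwise infimum also satisfies (13). This defines $g^*$. Replacing $c_a$ by $-c_a$ gives $-f^*$.

The right side of (5) equals $C(\pi,b)-C(\pi,a)+\rho\inf_\psi\langle\psi,\tau_b-\tau_a\rangle$. The infimum is over concave $\psi$ such that $\psi+g'\pi$ is MLR increasing and $\psi+f'\pi$ is MLR decreasing. This class is smallest at $(f^*,g^*)$, because $g-g^*$ and $f^*-f$ are increasing vectors.

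Finally, (U) applied to linear functions gives $P_a'\pi\le_sP_{a+1}'\pi$. So $C_g(\pi,a)-C_{g^*}(\pi,a)$ is decreasing in $a$, and the smallest minimizer of $C_{g^*}$ is at most that of $C_g$. Likewise, under (L), $C_f(\pi,a)-C_{f^*}(\pi,a)$ is increasing in $a$, which gives the statement for $f^*$. ∎
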